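\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}

\title[Identifying stochastic block models]{On the number of vertices needed to identify a stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, how many vertices are needed to identify a generic stochastic block model with $q$ blocks. The answer is $2\sqrt{\log_2 q}+\frac12\log_2\log_2 q+O(1)$ for graphs, and $(k\cdot k!\log_2 q)^{1/k}+O_k(1)$ for $k$-uniform hypergraphs with $k\geq 3$. Earlier bounds for graphs were linear in $q$. We also show that the number of vertices needed to force almost every $q$-step graphon is $\Theta(\sqrt{\log q})$.
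\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find how many vertices must be observed before the parameters of a typical stochastic block model are determined. We treat graphs and $k$-uniform hypergraphs together, and call the latter \emph{$k$-graphs}. All logarithms are to base $2$.

A \emph{block model with $q$ blocks} is a pair $\theta=(w,B)$, where $w$ is a probability vector on $\{1,\ldots,q\}$ and $B$ assigns a number in $[0,1]$ to each multiset of $k$ blocks. It produces a random $k$-graph $\G(n,\theta)$ on $n$ vertices. Each vertex independently chooses a block according to $w$. Each $k$-set then independently becomes an edge, with the probability that $B$ assigns to its blocks. Permuting the blocks does not change the law of $\G(n,\theta)$. We say $\theta$ is \emph{identifiable from $n$ vertices} if the only models with $q$ blocks which give the same law are obtained from $\theta$ by permuting the blocks.

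The models with $q$ blocks form a convex set $\Theta_k(q)$ of dimension
$$
D_k(q)={q+k-1\choose k}+q-1,
$$
and ``almost every'' will refer to Lebesgue measure on this set. Some models are never identifiable, for instance those with two identical blocks and positive weights. One therefore asks for generic identifiability.

\begin{definition}
Let $n_k(q)$ be the least $n$ such that almost every $\theta\in\Theta_k(q)$ is identifiable from $n$ vertices.
\end{definition}

Allman, Matias, and Rhodes proved generic identifiability of the graph model, first for two blocks \cite{AMR1} and then in general, using $O(q^4)$ vertices \cite{AMR2}. Celisse, Daudin, and Pierre \cite{CDP} recovered the parameters from $2q$ vertices when the blocks have distinct expected degrees. For $k\geq 3$, Brusa and Matias \cite{BM} obtained a bound polynomial in $q$. These papers leave open how many vertices are actually needed.

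A stronger question comes from the theory of graph limits. A graphon is \emph{forced} by a family of graphs if the densities of those graphs determine all of its subgraph densities, among all graphons. Lov\'asz and S\'os \cite{LS} proved that the step graphon of a block model is forced by graphs whose size is bounded in terms of $q$. After improvements by Lov\'asz \cite[Theorem 5.33]{Lov} and, for distinct degrees, by Spencer \cite{Sp}, the following was proved.

\begin{theorem}[Grzesik, Kr\'al', and Pikhurko \cite{GKP}]\label{thm:gkp}
For $q\geq 2$, every $q$-step graphon is forced by the graphs with at most $4q^2-q$ vertices. If its parts have distinct degrees, then $2q+1$ vertices suffice.
\end{theorem}

Almost every model has distinct degrees. Thus both lines of work give linear bounds in the generic case, and we are not aware of any sublinear bound for either question. Our main theorem shows that far fewer vertices are enough, and determines $n_k(q)$ up to an additive constant in every uniformity.

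\begin{theorem}[Threshold for identifiability]\label{thm:main}
Let $k\geq 2$ be fixed. As $q\rightarrow\infty$, the following hold.
\begin{enumerate}
\item (graphs) If $k=2$, then
$$
n_2(q)=2\sqrt{\log q}+\tfrac12\log\log q+O(1).
$$
\item (hypergraphs) If $k\geq 3$, then
$$
n_k(q)=(k\cdot k!\log q)^{1/k}+O_k(1).
$$
\end{enumerate}
\end{theorem}

The proof shows that a count of parameters gives essentially the right answer. If there are fewer than $D_k(q)$ isomorphism types of $k$-graphs on $n$ vertices, then almost no model is identifiable from $n$ vertices. A bounded number of vertices beyond this point, every model outside an algebraic hypersurface is identifiable. For forcing we obtain the same order of growth.

\begin{theorem}[Forcing]\label{thm:forcing}
There is a constant $C$ such that the following hold for all sufficiently large $q$ and almost every $\theta\in\Theta_2(q)$.
\begin{enumerate}
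\item The step graphon of $\theta$ is forced by the graphs with at most $2\sqrt{2\log q}+\log\log q+C$ vertices.
\item It is not forced by the graphs with at most $2\sqrt{\log q}+\frac12\log\log q-C$ vertices.
\end{enumerate}
\end{theorem}

We do not close the factor $\sqrt2$ between these two bounds. Both theorems concern generic models, so they do not improve the first bound in Theorem \ref{thm:gkp}. They also say nothing about the accuracy of estimation from samples.

We view the construction behind the upper bounds in terms of twin classes, following the work of Sheats and Terry \cite{ST} on the growth of weak regular partitions, which builds on \cite{T2}. They test their problem on blowups, and measure a blowup by the number of twin classes that a small set of vertices can tell apart. Their exponential lower bound arises because $m$ suitable $(k-1)$-sets separate $2^m$ twin classes. A similar separation occurs twice in our construction. First we build $m$ layers of twin classes, each separated by its edges to earlier layers, as in the classical universal graphs (see \cite{Moon}). Then we separate many more classes by their neighbors in those layers. In the resulting structure, about $m$ vertices can single out any $k$ blocks at once, even when $q^k$ is about $2^{m^k/k!}$. As in \cite{ST}, slices let us carry graph constructions over to $k$-graphs.

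This construction shows that a generic model is determined up to finitely many possibilities. A second argument, using derivations, removes the finite ambiguity at the cost of $3(k-1)$ more vertices. Jacobians of subgraph densities were studied by Erd\H{o}s, Lov\'asz, and Spencer \cite{ELS}. The principle that finite identifiability, with some room to spare, implies uniqueness is known for secant varieties \cite{MM}, by different methods. The last step in the proof of Theorem \ref{thm:forcing} follows the approach to distinct degrees in \cite{Sp,GKP}.

\vspace{2mm}
\noindent{\bf AI Usage:} This paper and its proofs were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

Subsection \ref{ss:not} fixes notation. Subsection \ref{ss:dens} describes the law of a model by polynomials, and Subsection \ref{ss:alg} collects the algebra we need.

\subsection{Basic Notation}\label{ss:not}

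We write $[n]=\{1,\ldots,n\}$. The integer $k\geq 2$ is fixed throughout, and implied constants may depend on it. The set of blocks is denoted by $Q$, so $|Q|=q$. For real $x\geq 1$, set
$$
\mu_k(x)=\begin{cases}\sqrt{2x}+\frac12\log x&\text{if }k=2,\\ (k!\,x)^{1/k}&\text{if }k\geq 3.\end{cases}
$$
In this notation, Theorem \ref{thm:main} states that $n_k(q)=\mu_k(k\log q)+O(1)$.

\subsection{Densities and blowups}\label{ss:dens}

It will be convenient to drop the constraints on $w$ and $B$. We regard them as $D_k(q)+1$ independent variables: one variable $w_i$ for each $i\in Q$, and one variable $B(i_1,\ldots,i_k)$ for each multiset of $k$ blocks. Given a finite set $X$ and a map $\phi:X\rightarrow Q$, let $w^\phi=\prod_{v\in X}w_{\phi(v)}$. For a $k$-subset $e$ of $X$, let $\phi(e)$ be its image as a multiset. The \emph{density} of a $k$-graph $F$ is the polynomial
$$
t_F=\sum_{\phi:V(F)\rightarrow Q}w^\phi\prod_{e\in E(F)}B(\phi(e)).
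$$
It is homogeneous of degree $|V(F)|$ in $w$, and invariant under permutations of $Q$. When $B$ is the adjacency array of a $k$-graph on $Q$ and the $w_i$ are positive integers, $t_F$ counts homomorphisms into the blowup in which $i$ is replaced by $w_i$ twins.

For $\theta\in\Theta_k(q)$ and $V(F)\subseteq[n]$, the number $t_F(\theta)$ is the probability that $\G(n,\theta)$ contains every edge of $F$. Inclusion--exclusion gives the following.

\begin{fact}\label{fact:law}
For $\theta,\theta'\in\Theta_k(q)$, the laws of $\G(n,\theta)$ and $\G(n,\theta')$ agree if and only if $t_F(\theta)=t_F(\theta')$ for all $F$ with at most $n$ vertices.
\end{fact}

The \emph{degree} of a block $i$ is
$$
d_i=\sum_{j_2,\ldots,j_k\in Q}B(i,j_2,\ldots,j_k)\,w_{j_2}\cdots w_{j_k}.
$$
Attaching a \emph{pendant edge} to a vertex $v$ of $F$ means adding an edge made of $v$ and $k-1$ new vertices. This multiplies the term of $t_F$ indexed by $\phi$ by $d_{\phi(v)}$. In particular, for $a\geq0$,
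$$
s_a=\sum_{i\in Q}w_id_i^a
$$
is the density of a star with $1+a(k-1)$ vertices. The polynomials $d_i$ are pairwise distinct, since $B(i,\ldots,i)$ occurs only in $d_i$.

A nonzero polynomial which is homogeneous in $w$ cannot vanish identically on $\Theta_k(q)$. It is therefore nonzero at almost every point of $\Theta_k(q)$.

\subsection{Fields and derivations}\label{ss:alg}

Let $L=\R(w,B)$ be the field of rational functions in our variables, and let $K_n\subseteq L$ be generated over $\R$ by the $t_F$ with $|V(F)|\leq n$. The symmetric group $S_q$ acts faithfully on $L$, and $K_n$ is contained in its fixed field $L^{S_q}$. We use two standard facts. The first is the Jacobian criterion for algebraic independence.

\begin{fact}\label{fact:jac}
Suppose that at some real point $(w,B)$, no nonzero tangent vector annihilates all $t_F$ with $|V(F)|\leq n$. Then $L$ is algebraic over $K_n$.
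\end{fact}

\begin{fact}\label{fact:inv}
We have $[L:L^{S_q}]=q!$. Moreover, there are finitely many $S_q$-invariant polynomials which together separate the $S_q$-orbits of real points.
\end{fact}

All derivations of $L$ below are $\R$-linear. The next observation is standard in differential algebra.

\begin{lemma}\label{lem:stable}
Suppose $L$ is algebraic over $K_n$, and $M$ is a field with $K_n\subseteq M\subseteq L$. Let $\delta$ be a derivation of $L$ with $\delta t_F\in M$ whenever $|V(F)|\leq n$. Then $\delta M\subseteq M$.
\end{lemma}
\begin{proof}
The product and quotient rules give $\delta K_n\subseteq M$. Let $x\in M$ have minimal polynomial $P$ over $K_n$, and let $P^\delta$ be obtained by applying $\delta$ to its coefficients. Applying $\delta$ to $P(x)=0$ gives $P^\delta(x)+P'(x)\delta x=0$. Since $P'(x)\neq0$, we have $\delta x\in M$.
\end{proof}

\section{The lower bound}\label{sec:lower}

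This section carries out the count of parameters.

\begin{proposition}\label{prop:lower}
There is $C=C(k)$ such that the following holds for all sufficiently large $q$. If $n\leq\mu_k(k\log q)-C$, then almost no $\theta\in\Theta_k(q)$ is identifiable from $n$ vertices.
\end{proposition}
\begin{proof}
Let $g_k(n)$ be the number of isomorphism types of $k$-graphs on $n$ vertices. The law of $\G(n,\theta)$ is invariant under permuting the vertices, so it is described by a polynomial map from $\Theta_k(q)$ to $\R^{g_k(n)}$. This map has constant rank outside a proper algebraic subset. If $g_k(n)<D_k(q)$, the constant rank theorem shows that almost every point lies in an infinite fiber, and so is not identifiable.

It remains to bound $n$ from below when $g_k(n)\geq D_k(q)$. Set $x=k\log q$. Since $D_k(q)\geq q^k/k!$, we have $\log g_k(n)\geq x-O(1)$. The trivial bound $\log g_k(n)\leq n^k/k!$ yields $n\geq(k!\,x)^{1/k}-O(1)$. This is enough when $k\geq3$.

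Let $k=2$. We may assume $n\leq\mu_2(x)$, so $n$ has order $\sqrt{x}$. By P\'olya's estimate $g_2(n)=(1+o(1))2^{{n\choose2}}/n!$ (see \cite[Chapter 9]{HP}),
$$
\tfrac12n^2-n\log n+O(n)\geq x.
$$
Hence $(n-\log n)^2\geq2x-O(\sqrt x)$, and so $n\geq\sqrt{2x}+\log n-O(1)=\mu_2(x)-O(1)$.
\end{proof}

\section{From finitely many models to one}\label{sec:global}

Here we show that once the densities determine a generic model up to finitely many choices, a bounded number of further vertices determines it up to a permutation of the blocks. The point is that small modifications of a $k$-graph act on densities as derivations. By Lemma \ref{lem:stable}, we may apply these derivations as often as we like while paying for the new vertices only once.

\begin{proposition}\label{prop:global}
Let $n\geq1$, and suppose $L$ is algebraic over $K_n$. Then $K_{n+3(k-1)}=L^{S_q}$.
\end{proposition}
\begin{proof}
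Let $K=K_{n+3(k-1)}$ and $M=K(d_i:i\in Q)$. We will show that $[M:K]\leq q!$ and that $M=L$. Since $K\subseteq L^{S_q}$, the proposition then follows from Fact \ref{fact:inv}.

For a vector $h\in L^Q$, define derivations $\Delta_h$ and $E_h$ of $L$ by
\begin{align*}
\Delta_hw_i&=0,&\Delta_hB(i_1,\ldots,i_k)&=h_{i_1}+\cdots+h_{i_k},\\
E_hw_i&=h_iw_i,&E_hB(i_1,\ldots,i_k)&=0.
\end{align*}
Both depend $L$-linearly on $h$. We apply derivations to vectors coordinatewise, and write $d^a$ for the vector $(d_i^a)_{i\in Q}$. Evaluating on the variables gives
\begin{equation}\label{eq:brackets}
[\Delta_g,\Delta_h]=\Delta_{\Delta_gh-\Delta_hg}\qquad\text{and}\qquad[\Delta_g,E_h]=E_{\Delta_gh}-\Delta_{E_hg}.
\end{equation}
Setting $c=s_0^{k-1}$ and $c'=(k-1)s_0^{k-2}$, we also have
\begin{equation}\label{eq:degree}
\Delta_hd_i=ch_i+c'\sum_{j\in Q}w_jh_j.
\end{equation}

The polynomial $\Delta_{d^a}t_F$ is a sum of densities, one for each edge $e$ of $F$ and each vertex $v\in e$. The corresponding $k$-graph is obtained by deleting $e$ and attaching $a$ pendant edges at $v$. Similarly, $E_dt_F$ is a sum of densities of $k$-graphs obtained by attaching one pendant edge to $F$. By Lemma \ref{lem:stable}, each of
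\begin{equation}\label{eq:five}
\Delta_{d^0},\quad\Delta_{d^1},\quad\Delta_{d^2},\quad\Delta_{d^3},\quad E_d
\end{equation}
maps $K$ into $K$ and $M$ into $M$.

\vspace{1mm}
\underline{Step 1: the weights.} The field $K$ contains $s_0,s_1,s_2$, and hence $c$ and $c'$. For $a\geq1$, (\ref{eq:degree}) gives
$$
\Delta_{d^2}s_a=a(cs_{a+1}+c's_2s_{a-1}).
$$
By induction, $s_a\in K$ for all $a$. Since the $d_i$ are distinct, the equations $\sum_iw_id_i^a=s_a$ for $0\leq a<q$ form an invertible Vandermonde system. Thus $w_i\in M$ for all $i$.

Write $\prod_i(z-d_i)=z^q+\sum_{b<q}\gamma_bz^b$. Then $\sum_{b<q}\gamma_bs_{a+b}=-s_{a+q}$ for $0\leq a<q$. The matrix $(s_{a+b})_{0\leq a,b<q}$ has determinant $\prod_iw_i\prod_{i<j}(d_i-d_j)^2\neq0$, so every $\gamma_b$ lies in $K$. Hence $M$ is the splitting field over $K$ of a polynomial of degree $q$, and $[M:K]\leq q!$.

\vspace{1mm}
\underline{Step 2: the derivations $\Delta_h$.} Let $\calD$ be the set of derivations of $L$ which map $M$ into $M$. It is a vector space over $M$, is closed under brackets, and contains the derivations in (\ref{eq:five}). By (\ref{eq:brackets}) and (\ref{eq:degree}), for $a\geq3$ we have $[\Delta_{d^2},\Delta_{d^a}]=\Delta_h$, where
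$$
h=(a-2)c\,d^{a+1}+ac's_2\,d^{a-1}-2c's_a\,d.
$$
By induction, $\Delta_{d^a}\in\calD$ for all $a$. The vectors $d^0,\ldots,d^{q-1}$ span $M^Q$, so $\Delta_h\in\calD$ for all $h\in M^Q$.

\vspace{1mm}
\underline{Step 3: the derivations $E_h$.} Let $g\in M^Q$. Then $E_dg\in M^Q$, so Step 2 and (\ref{eq:brackets}) give
$$
E_{\Delta_gd}=[\Delta_g,E_d]+\Delta_{E_dg}\in\calD.
$$
By (\ref{eq:degree}) and Step 1, the map $g\mapsto\Delta_gd$ is an $M$-linear map from $M^Q$ to itself. It is injective. Indeed, if $\Delta_gd=0$, then pairing with $w$ gives $ks_0^{k-1}\sum_jw_jg_j=0$, and (\ref{eq:degree}) then gives $g=0$. The map is therefore onto, so $E_h\in\calD$ for all $h\in M^Q$.

As $w_j\in M$, it follows that $\partial/\partial w_j\in\calD$ for each $j$. Consequently
$$
k!\,B(i_1,\ldots,i_k)=\frac{\partial^ks_1}{\partial w_{i_1}\cdots\partial w_{i_k}}\in M.
$$
Thus $M$ contains all the variables, and $M=L$.
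\end{proof}

We now translate this into a statement about models.

\begin{corollary}\label{cor:global}
Let $n\geq1$, and suppose $L$ is algebraic over $K_n$. Then there is a nonzero polynomial $P^*$, homogeneous in $w$, such that every $\theta\in\Theta_k(q)$ with $P^*(\theta)\neq0$ is identifiable from $n+3(k-1)$ vertices.
\end{corollary}
\begin{proof}
Let $n'=n+3(k-1)$, and let $f_1,\ldots,f_p$ be the invariant polynomials from Fact \ref{fact:inv}. By Proposition \ref{prop:global}, there are identities $P_0f_j=P_j$, where $P_0\neq0$ and each of $P_0,\ldots,P_p$ is a polynomial in the densities $t_F$ with $|V(F)|\leq n'$. Split $P_0$ into components homogeneous in $w$, and let $P^*$ be a nonzero one.

Suppose $\theta=(w,B)$ satisfies $P^*(\theta)\neq0$, and $\theta'=(w',B')$ gives the same law on $n'$ vertices. Choose $\tau>0$ with $P_0(\tau w,B)\neq0$. By Fact \ref{fact:law} and homogeneity, each $t_F$ with $|V(F)|\leq n'$ takes the same value at $(\tau w,B)$ and $(\tau w',B')$. Hence so does each $f_j$. The two points therefore lie in one orbit, and so do $\theta$ and $\theta'$.
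\end{proof}

\section{A separation lemma}\label{sec:sep}

The result of this section, Lemma \ref{lem:sep}, underlies both upper bounds. It provides one choice of parameters at which any few blocks can be singled out by a small configuration of vertices. Since we will differentiate, every wrong placement of the vertices must be ruled out twice. We begin with the language needed to say this.

\begin{definition}\label{def:scheme}
Let $X$ be a finite linearly ordered set, and let $\phi$ denote a variable map from $X$ to $Q$. A \emph{check at $v\in X$} is an expression of one of two kinds.
\begin{enumerate}[(a)]
\item A \emph{degree check} is the expression $d_{\phi(v)}$.
\item An \emph{edge check} is an expression $B(\phi(e))-\gamma$, where $\gamma\in\R$ and $e$ is a $k$-subset of $X$ whose last element is $v$.
\end{enumerate}
A \emph{scheme} is such a set $X$ with a finite list of checks, in which no $k$-set $e$ is used twice. Its \emph{size} is $|X|$ plus $k-1$ times the number of degree checks.
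\end{definition}

Given a scheme, let $\Pi_\phi$ be the product of its checks, and define its \emph{total} to be
$$
T=\sum_{\phi:X\rightarrow Q}w^\phi\,\Pi_\phi.
$$
Expand the edge checks, and replace each degree check by a pendant edge. As no $k$-set is used twice, this writes $T$ as a linear combination of densities $t_F$ in which $|V(F)|$ is the size of the scheme.

\begin{definition}\label{def:locate}
Let $\theta^0=(w^0,B^0)$ be a real point. A scheme \emph{locates} a map $\psi:X\rightarrow Q$ at $\theta^0$ if the following hold.
\begin{enumerate}[(i)]
\item For $\phi=\psi$, no check vanishes at $\theta^0$.
\item If $\phi\neq\psi$, and $v$ is the first element with $\phi(v)\neq\psi(v)$, then at least two checks at $v$ vanish at $\theta^0$.
\end{enumerate}
\end{definition}

In this situation $\Pi_\psi(\theta^0)\neq0$, while for $\phi\neq\psi$ the polynomial $\Pi_\phi$ vanishes at $\theta^0$ together with all its first derivatives. We do not require $\theta^0$ to lie in $\Theta_k(q)$, as it will only be used to show that certain polynomials are nonzero.

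\begin{lemma}\label{lem:sep}
Let $1\leq r\leq k$, and let $q$ be sufficiently large. There is a real point $\theta^0$, with $w_i^0=1$ for all $i$, such that the following holds. For all $y_1,\ldots,y_r\in Q$, not necessarily distinct, there is a scheme of size at most $\mu_k(r\log q)+O(1)$ which locates some map $\psi$ at $\theta^0$, and whose last $r$ elements $u_1,\ldots,u_r$ satisfy the following.
\begin{enumerate}
\item $\psi(u_i)=y_i$ for each $i\in[r]$.
\item No edge check involves two of the $u_i$, and there is no degree check at any $u_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Step 1: the layers.} Given a large integer $m$, let $\ell=\lceil\log m\rceil+1$. Let $\calE$ be the family of $k$-subsets of $[m]$ which have at least two elements greater than $\ell$. We can choose $m=\mu_k(r\log q)+O(1)$ so that
\begin{equation}\label{eq:m}
2m^{k-1}\leq\log q\leq|\calE|/r-4m^{k-1}.
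\end{equation}
The first inequality holds because $m^{k-1}=o(\log q)$. For the second, suppose first that $k\geq3$. Then $\calE$ omits at most $m\ell^{k-1}=O(m^{k-1})$ of the $k$-sets, so $|\calE|-4rm^{k-1}\geq(m-O(1))^k/k!$. If $k=2$, then $|\calE|={m-\ell\choose2}$, so $|\calE|-4rm\geq(m-\ell-O(1))^2/2$, where $\ell=\frac12\log\log q+O(1)$. In both cases it suffices to take $m$ larger than $\mu_k(r\log q)$ by a suitable constant.

For $a\in[m]$, let $\calE_a$ consist of the members of $\calE$ with largest element $a$. Let $V_a$ be the set of functions $\calE_a\rightarrow\{0,1\}$ which take the value $1$ an even number of times. We treat the \emph{layers} $V_1,\ldots,V_m$ as disjoint sets. Distinct members of one layer differ in at least two places, and
$$
|\calE_a|-1\leq\log|V_a|\leq m^{k-1}.
$$
For $a\leq\ell$ the family $\calE_a$ is empty, so $|V_a|=1$. Since $2^{\ell-1}\geq m$, we may also fix distinct vectors $\beta_a\in\{0,1\}^\ell$, for $\ell<a\leq m$, each with an even number of ones.

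\vspace{1mm}
\underline{Step 2: the remaining blocks.} By (\ref{eq:m}), we have $1+\sum_a|V_a|\leq2^{2m^{k-1}}\leq q$. We may therefore take
$$
Q=\{o\}\sqcup V_1\sqcup\cdots\sqcup V_m\sqcup Z
$$
for a special block $o$ and a set $Z$ of the appropriate size.

Distribute the integers $\ell<a\leq m$ among sets $A_1,\ldots,A_r$, always adding to a set for which $\sum_{a\in A_i}\log|V_a|$ is currently least. The final sums differ by at most $m^{k-1}$, so each is at least $(|\calE|-m)/r-m^{k-1}$. Let $\calC_i$ be a maximal subset of $\prod_{a\in A_i}V_a$ in which any two members differ in at least two coordinates. At most $m2^{m^{k-1}}$ points differ from a given point in at most one coordinate. Hence
$$
\log|\calC_i|\geq(|\calE|-m)/r-2m^{k-1}-\log m\geq|\calE|/r-4m^{k-1}\geq\log q.
$$
Fix injections $Z\rightarrow\calC_i$ for $i\in[r]$. Together they assign to each $z\in Z$ a block $z[a]\in V_a$ for every $a>\ell$, with the following property:
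\begin{equation}\label{eq:code}
\text{if $z\neq z'$ and $i\in[r]$, then $z[a]\neq z'[a]$ for at least two $a\in A_i$.}
\end{equation}

\vspace{1mm}
\underline{Step 3: the point $\theta^0$.} Give each block $y$ a \emph{label} $\lambda(y)\in\{0,\ldots,9\}$ as follows. The block $o$ has label $0$. The blocks in $V_1$ and $V_2$ have labels $1$ and $2$. For $3\leq a\leq\ell$, the block in $V_a$ has label $3+(a\bmod5)$. All blocks in layers $V_a$ with $a>\ell$ have label $8$, and all blocks in $Z$ have label $9$.

Set $w_y^0=1$ for all $y$, and define $B^0$ by the following rules.
\begin{enumerate}[(B1)]
\item $B^0(y,o,\ldots,o)=\lambda(y)$ for every $y\in Q$.
\item $B^0(y,y',o,\ldots,o)=1$, with $k-2$ copies of $o$, in each of these cases:
\begin{itemize}
\item $y\in V_a$ and $y'\in V_b$, where $a,b\leq\ell$ and $1\leq|a-b|\leq2$;
\item $y\in V_a$ and $y'\in V_b$, where $b\leq\ell<a$ and $\beta_a(b)=1$;
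\item $y\in Z$ and $y'=y[a]$ for some $a>\ell$.
\end{itemize}
\item If $e\in\calE_a$ and $x_b\in V_b$ for each $b\in e$, then $B^0((x_b)_{b\in e})=x_a(e)$.
\item All other entries are $0$, except that for $y\neq o$ the entry $B^0(y,\ldots,y)$ is chosen so that $d_y(\theta^0)=0$.
\end{enumerate}
These rules concern different entries. In particular, when $k=2$, rule (B3) only involves pairs of layers beyond $\ell$, which do not occur in (B2). Rule (B4) can be met because $B(y,\ldots,y)$ occurs only in $d_y$, with coefficient $w_y^{k-1}$. All entries involving $o$ are nonnegative and some are positive, so $d_o(\theta^0)>0$.

\vspace{1mm}
\underline{Step 4: the scheme.} Fix $y_1,\ldots,y_r\in Q$. The set $X$ consists, in order, of a set $I$ of $k+16$ elements, then $v_1,\ldots,v_m$, and then $u_1,\ldots,u_r$. Define $\psi$ to be $o$ on $I$, and set $\psi(u_i)=y_i$. If $a\in A_i$ and $y_i\in Z$, set $\psi(v_a)=y_i[a]$. For every other $a$, let $\psi(v_a)$ be any block in $V_a$. There is no conflict here, since the $A_i$ are disjoint.

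Fix a $(k-2)$-subset $I'$ of $I$, and abbreviate
$$
S(v,v')=B(\phi(\{v,v'\}\cup I')).
$$
At each element of $I$ we place two degree checks. At each other element $v$, writing $y=\psi(v)$, we place the following edge checks.
\begin{enumerate}[(C1)]
\item For each of the nine labels $\gamma\neq\lambda(y)$, two checks $B(\phi(\{v\}\cup J))-\gamma$. Here $J$ runs through $18$ different $(k-1)$-subsets of $I$.
\item If $y\in V_a$ with $3\leq a\leq\ell$, the checks $S(v,v_{a-1})$ and $S(v,v_{a-2})$.
\item If $y\in V_a$ with $a>\ell$, the checks $S(v,v_b)-(1-\beta_a(b))$ for $b\in[\ell]$.
\item If $y\in V_a$ with $a>\ell$, the checks
$$
B\big(\phi(\{v\}\cup\{v_b:b\in e\setminus\{a\}\})\big)-(1-y(e))\qquad\text{for }e\in\calE_a.
$$
\item If $y\in Z$, so that $v=u_i$ for some $i$, the checks $S(u_i,v_a)$ for $a\in A_i$.
\end{enumerate}
Each check at $v$ involves only $v$ and earlier elements. No $k$-set is used twice: when $k=2$, note that (C3) uses $v_b$ with $b\leq\ell$, while (C4) uses $v_b$ with $b>\ell$. Conclusions (1) and (2) hold by construction. The size of the scheme is $m+r+(k+16)(2k-1)=m+O(1)$.

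\vspace{1mm}
\underline{Step 5: the scheme locates $\psi$.} Let $\phi=\psi$. The degree checks equal $d_o(\theta^0)>0$. The checks in (C1) equal $\lambda(y)-\gamma\neq0$, and all other checks equal $\pm1$ by (B2)--(B4). This proves Definition \ref{def:locate}(i).

Now let $\phi\neq\psi$, and let $v$ be the first element where they differ. Write $y=\psi(v)$ and $y'=\phi(v)$. If $v\in I$, then $y'\neq o$, and both degree checks at $v$ vanish by (B4). So assume $v\notin I$, in which case $\phi$ is $o$ on all of $I$. If $\lambda(y')\neq\lambda(y)$, then two checks in (C1) vanish by (B1). Otherwise the labels agree. Each of the labels $0,1,2$ belongs to a single block, so one of the following holds.
\begin{itemize}
\item $y\in V_a$ and $y'\in V_{a'}$, with $3\leq a,a'\leq\ell$. These layers are singletons and the labels agree, so $|a-a'|\geq5$. Then $a'$ is at distance at least $3$ from both $a-1$ and $a-2$, and both checks in (C2) vanish.
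\item $y\in V_a$ and $y'\in V_{a'}$, with $a,a'>\ell$ and $a\neq a'$. Then $\beta_a$ and $\beta_{a'}$ differ in at least two places, so two checks in (C3) vanish.
\item $y,y'\in V_a$ for some $a>\ell$. Then $y(e)\neq y'(e)$ for at least two $e\in\calE_a$, so two checks in (C4) vanish by (B3).
\item $y,y'\in Z$ and $v=u_i$. By (\ref{eq:code}), we have $y'[a]\neq y[a]=\phi(v_a)$ for at least two $a\in A_i$, so two checks in (C5) vanish.
\end{itemize}
This proves Definition \ref{def:locate}(ii), and with it the lemma.
\end{proof}

\section{The threshold for identifiability}\label{sec:main}

In this section we apply Lemma \ref{lem:sep} with $r=k$, and then assemble the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:local}
For all sufficiently large $q$, there is $n\leq\mu_k(k\log q)+O(1)$ such that $L$ is algebraic over $K_n$.
\end{proposition}
\begin{proof}
Take $\theta^0$ from Lemma \ref{lem:sep} with $r=k$, and let $n$ be the largest size of the schemes it provides. Suppose $\xi$ is a tangent vector at $\theta^0$ which annihilates every $t_F$ with $|V(F)|\leq n$. Then $\xi$ annihilates the total of every scheme of size at most $n$. By Fact \ref{fact:jac}, it suffices to prove $\xi=0$.

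Fix $y_1,\ldots,y_k\in Q$, and consider the corresponding scheme, which locates a map $\psi$. By Lemma \ref{lem:sep}(2), the $k$-set $\{u_1,\ldots,u_k\}$ is not used by any check. We may therefore add the check
$$
B(\phi(u_1),\ldots,\phi(u_k))-B^0(y_1,\ldots,y_k)
$$
without changing the size. Let $T^+$ be the new total. Its terms with $\phi\neq\psi$ have zero derivative at $\theta^0$. In the term with $\phi=\psi$, the new check vanishes at $\theta^0$. Hence
$$
0=\xi T^+=\Pi_\psi(\theta^0)\cdot\xi B(y_1,\ldots,y_k).
$$
Since $\Pi_\psi(\theta^0)\neq0$ and the $y_i$ were arbitrary, $\xi$ annihilates every entry of $B$.

Next let $T$ be the total of the original scheme. Let $T^-$ be the total after deleting its last element $u_k$ and the checks at $u_k$. The smaller scheme locates the restriction of $\psi$. Thus $T^-(\theta^0)\neq0$, and $T/T^-$ has the same first derivatives at $\theta^0$ as $w_{y_k}\Pi'$, where $\Pi'$ is the product of the checks at $u_k$ for $\phi=\psi$. By Lemma \ref{lem:sep}(2), $\Pi'$ depends only on $B$, so $\xi\Pi'=0$. Therefore
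$$
0=\xi(T/T^-)=\Pi'(\theta^0)\cdot\xi w_{y_k}.
$$
As $\Pi'(\theta^0)\neq0$ and $y_k$ was arbitrary, $\xi$ annihilates every weight. Hence $\xi=0$.
\end{proof}

Theorem \ref{thm:main} follows from the next, more detailed, statement.

\begin{theorem}\label{thm:restate}
For each $k\geq2$ there is a constant $C$ such that the following hold for all sufficiently large $q$.
\begin{enumerate}
\item If $n\geq\mu_k(k\log q)+C$, then every $\theta\in\Theta_k(q)$ outside a proper algebraic subset is identifiable from $n$ vertices.
\item If $n\leq\mu_k(k\log q)-C$, then almost no $\theta\in\Theta_k(q)$ is identifiable from $n$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:local} and Corollary \ref{cor:global} give (1) for one value of $n$ which is at most $\mu_k(k\log q)+O(1)$. It holds for all larger $n$ by Fact \ref{fact:law}. Part (2) is Proposition \ref{prop:lower}.
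\end{proof}

\section{Forcing almost every step graphon}\label{sec:forcing}

This section proves Theorem \ref{thm:forcing}, so from now on $k=2$. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\rightarrow[0,1]$, and the density of a graph $F$ in $W$ is
$$
t(F,W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v\in V(F)}dx_v.
$$
The step graphon $W_\theta$ of a model $\theta=(w,B)$ has parts of measures $w_i$ and values $B(i,j)$. Thus $t(F,W_\theta)=t_F(\theta)$.

If $F$ has a root $u$, let $t^x(F,W)$ be the same integral with $x_u=x$ held fixed. For $W=W_\theta$ and $x$ in part $i$, this equals $t^i_F(\theta)$, where
$$
t^i_F=w_i^{-1}\sum_{\phi:\phi(u)=i}w^\phi\prod_{e\in E(F)}B(\phi(e)).
$$
This is a polynomial, homogeneous in $w$ of degree $|V(F)|-1$.

\begin{definition}
A model $\theta\in\Theta_2(q)$ is \emph{$p$-separated} if its weights are positive, its degrees $d_i(\theta)$ are distinct, and the vectors $(t^i_F(\theta))_{i\in Q}$ span $\R^Q$ as $F$ ranges over the rooted graphs with at most $p$ vertices.
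\end{definition}

\begin{lemma}\label{lem:separated}
For all sufficiently large $q$, there is $p\leq\mu_2(\log q)+O(1)$ such that almost every $\theta\in\Theta_2(q)$ is $p$-separated.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:sep} with $r=1$, and let $p$ be the largest size of the resulting schemes. Fix $y\in Q$. Expand the scheme for $y$ as a linear combination of graphs, all rooted at $u_1$. At $\theta^0$, the corresponding combination of the vectors $(t^i_F)_{i\in Q}$ is a nonzero multiple of the unit vector at $y$, since only $\phi=\psi$ contributes.

Hence there are rooted graphs $F_1,\ldots,F_q$, each with at most $p$ vertices, for which $\det(t^i_{F_j})$ is nonzero at $\theta^0$. The product of this determinant with $\prod_iw_i\prod_{i<j}(d_i-d_j)$ is a nonzero polynomial, homogeneous in $w$. Every model at which it does not vanish is $p$-separated.
\end{proof}

\begin{lemma}\label{lem:force}
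Let $p\geq2$. If $\theta$ is $p$-separated, then $W_\theta$ is forced by the graphs with at most $2p+1$ vertices.
\end{lemma}
\begin{proof}
Suppose $W$ is a graphon with $t(F,W)=t_F(\theta)$ whenever $|V(F)|\leq2p+1$. For each $i\in Q$, choose a linear combination of rooted graphs with at most $p$ vertices whose rooted density in $W_\theta$ is the indicator of part $i$. Let $g_i(x)$ be the rooted density of the same combination in $W$, and let $d(x)=\int W(x,y)\,dy$. Consider the integrals
$$
\int(d-d_i(\theta))^2g_i^2,\qquad\int\Big(1-\sum_ig_i\Big)^2,\qquad\int g_i,\qquad\iint g_i(x)W(x,y)g_j(y)\,dx\,dy.
$$
Each is a linear combination of densities of simple graphs with at most $2p+1$ vertices. They therefore take the same values as for $W_\theta$, namely $0$, $0$, $w_i$, and $w_iw_jB(i,j)$.

Ignoring null sets, the first equation says that $g_i$ vanishes outside $U_i=\{x:d(x)=d_i(\theta)\}$. These sets are disjoint, and the second equation says $\sum_ig_i=1$. Hence the $U_i$ partition $[0,1]$, and $g_i$ is the indicator of $U_i$. By the last two equations, $U_i$ has measure $w_i$ and $W$ has average $B(i,j)$ on $U_i\times U_j$.

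It remains to show that $W$ is constant on each $U_i\times U_j$. Let $A$ be the self-adjoint operator on $L^2[0,1]$ with kernel $W$, and let $P$ be the orthogonal projection onto the span of the $g_i$. The kernel of $PAP$ is the step function with value $B(i,j)$ on $U_i\times U_j$. Choose an orthonormal basis $f_1,f_2,\ldots$ of $L^2[0,1]$ in which $f_1,\ldots,f_q$ span the range of $P$ and are eigenvectors of $PAP$, with eigenvalues $\rho_1,\ldots,\rho_q$. For $j\leq q$,
$$
\|A^2f_j\|\geq\langle A^2f_j,f_j\rangle=\|Af_j\|^2\geq\langle Af_j,f_j\rangle^2=\rho_j^2.
$$
On the other hand, the densities of the $4$-cycle satisfy
$$
\sum_{j\geq1}\|A^2f_j\|^2=t(C_4,W)=t(C_4,W_\theta)=\sum_{j\leq q}\rho_j^4.
$$
It follows that $A^2f_j=0$, and hence $Af_j=0$, for all $j>q$. Thus $A=AP$, and taking adjoints gives $A=PAP$. So $W$ equals the step function almost everywhere, and all its densities agree with those of $W_\theta$.
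\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:forcing}.} By Lemmas \ref{lem:separated} and \ref{lem:force}, almost every $W_\theta$ is forced by the graphs with at most
$$
2\mu_2(\log q)+O(1)=2\sqrt{2\log q}+\log\log q+O(1)
$$
vertices. This proves (1).

For (2), let $n$ be as in Theorem \ref{thm:restate}(2). For almost every $\theta$, there is a model $\theta'$ which is not a permutation of $\theta$ but has the same densities on at most $n$ vertices. By Theorem \ref{thm:restate}(1), for almost every $\theta$ any such $\theta'$ differs from $\theta$ in the density of some larger graph. Hence $W_\theta$ is not forced by the graphs with at most $n$ vertices. \qed

\end{document}
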